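\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\alga}{\mathfrak{a}}
\newcommand{\algg}{\mathfrak{g}}
\newcommand{\Ma}{M_{\alga}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{$L^2$ HARMONIC FORMS ON HYPERTORIC VARIETIES AND THEIR TAUB-NUT DEFORMATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the space of square-integrable harmonic forms on every orbifold hypertoric variety, both for the quotient metric and for each of its Taub-NUT deformations. For the quotient metric it is the middle cohomology, as predicted by S-duality. Deforming along a torus replaces this by the middle cohomology of the fixed locus of the torus, whose dimension counts certain bounded faces of a hyperplane arrangement. The proof rests on a localization theorem which also holds for nonabelian hyperk\"ahler quotients. Our examples include moduli spaces of distinct monopoles and their massless limits.
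\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper computes the space $\Harm(M)$ of $L^2$ harmonic forms\footnote{Forms and cohomology have complex coefficients.} on an orbifold hypertoric variety $M$. Such a variety is a hyperk\"ahler quotient of $\H^n$ by a torus, and is encoded by an arrangement $\mathcal H$ of hyperplanes $H_i$ with normal vectors $a_i\in\algt^d$. Its quotient metric belongs to a family of complete hyperk\"ahler metrics, the {\bf Taub-NUT deformations}, in which the Killing fields from a chosen subspace $U\subseteq\algt^d$ become bounded. We treat the whole family. By Bielawski's classification \cite{Bi}, it contains every complete simply connected hyperk\"ahler $4d$-manifold of finite topological type with an effective hyperhamiltonian $T^d$-action.

The problem of finding the $L^2$ harmonic forms on a hyperk\"ahler quotient comes from S-duality \cite{Sen,VW}; see \cite{Ha} for a survey. For the quotient metric, the prediction is that $\Harm(M)$ is the image of $H^*_c(M)\to H^*(M)$. This image is always a lower bound \cite{SS}, and for hypertoric varieties it is the entire middle cohomology \cite{HSw}. Hitchin \cite{Hi} showed that $L^2$ harmonic forms on such quotients lie in the middle degree, and found them for the Taub-NUT and Calabi metrics. Dimension four was settled by Hausel, Hunsicker, and Mazzeo \cite{HHM}. For deformed metrics the prediction above is false, already for the Taub-NUT metric on $\R^4$.

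Our treatment of fixed loci parallels that of Goldin and Harada \cite{GH}, who computed the orbifold cohomology of $M$ using the inertial cohomology of \cite{GHK}. They work upstairs on $\H^n$, where the fixed set of a group element is a linear subspace. They show that this subspace is transverse to the level set of the moment map, and that the resulting twisted sector is the hypertoric variety of a restricted arrangement. We find that the $L^2$ harmonic forms of a deformed metric are governed by a single twisted sector, namely that of a generic element of the torus $A=\overline{\exp U}$.

\begin{theorem}\label{thm:intro}
Let $M$ be an orbifold hypertoric variety of real dimension $4d$, and let $\Ma$ be a Taub-NUT deformation of $M$ along $U\subseteq \algt^d$, where $U=0$ is allowed. Then $\Harm(\Ma)$ lies in degree $2d$, and
\[
\dim\Harm(\Ma)=\sum_{C}\dim H^{\frac12\dim_\R C}(C),
\]
where $C$ runs over the components of the fixed locus $M^A$.
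\end{theorem}

Theorem~\ref{thm:comb} restates this in terms of $\mathcal H$. Since normal weights come in opposite pairs, the usual degree shift of a twisted sector is half its real codimension. The right side is therefore the dimension of the degree $2d$ part of that sector.

The passage from $\Ma$ to $M^A$ does not require an abelian quotient. For a component $C$ of $M^A$, let $\nu(C)$ be the rank of the intersection form on the span of the compact complex subvarieties of $C$ of half its dimension, for the first complex structure. Thus $\nu(C)=1$ if $C$ is a point.

\begin{theorem}\label{thm:loc}
Let $M$ be a hyperk\"ahler quotient of $\H^n$ by a compact group at a generic level, and let $\Ma$ be a Taub-NUT deformation of $M$ along a torus $A$, as in Section~\ref{sec:quotients}. Then
\[
\sum_C\nu(C)\ \le\ \dim\Harm(\Ma)\ \le\ \sum_C\dim\Harm(C).
\]
In particular, if $M^A$ is finite then $\dim\Harm(\Ma)=|M^A|$.
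\end{theorem}

The closest earlier results are those of Carron \cite{Ca}, Kottke and Rochon \cite{KR}, and Dimakis and Rochon \cite{DR}. They establish the Vafa-Witten prediction for Hilbert schemes of $\C^2$, and for quiver varieties under a genericity assumption on the level. Their proofs use a precise model of the metric at infinity. We understand that Rochon has applied these techniques to generic toric metrics of maximal volume growth and to the deformations of maximal rank of flat space, and we claim no priority in those cases. The main difference here is that no model at infinity is needed. We can therefore allow orbifolds, all regular levels of a hypertoric quotient, and deformations of every rank, rational or not. To our knowledge, neither the formula of Theorem~\ref{thm:intro} nor Theorem~\ref{thm:loc} was known. We do not determine $\Harm(M)$ for undeformed nonabelian quotients, and we do not address Sen's conjecture for $SU(2)$ monopoles.

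Several of our tools come from elsewhere. Deforming the de Rham operator by a Killing field is due to Witten \cite{Wi}, and was used to count dyons by Stern and Yi \cite{SY}. Its Dolbeault version goes back to Carrell and Lieberman \cite{CL}. Our estimates combine a quaternionic Bochner identity of Verbitsky \cite{Ve} with the methods of Donnelly and Fefferman \cite{DF} and of Berndtsson and Charpentier \cite{BC}.

The paper is arranged as follows. Section~\ref{sec:background} describes the spaces and fixes conventions. In Section~\ref{sec:estimates} we derive two weighted estimates from a quadratic function upstairs, and in Section~\ref{sec:loc} we use them to prove Theorem~\ref{thm:loc}. Section~\ref{sec:comb} contains the combinatorial description of $\Harm(\Ma)$, and Section~\ref{sec:examples} gives examples. The Appendix proves the uniform geometric bounds used along the way.

\section{Background: quotients and their deformations}\label{sec:background}

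\subsection{Taub-NUT deformations}\label{sec:quotients}

Let $G$ be a compact Lie group and $T$ a torus, with $G\times T$ acting linearly on $V=\H^n$ and preserving the metric and the complex structures $I_1,I_2,I_3$. Let $\mu:V\to\algg^*\otimes\R^3$ be the moment map with $\mu(0)=0$. A central level $\zeta$ is {\bf generic} if it is not in the closure of
\[
\{\mu(q): q\text{ has infinite stabilizer in }G\}.
\]
For such $\zeta$, the quotient $M=\mu^{-1}(\zeta)/G$ is a hyperk\"ahler orbifold. We write $4d$ for its real dimension. Unless stated otherwise we use the complex structure $I_1$.

Choose a Euclidean space $\alga$ and a linear map $\alga\to\algt$. Let $A$ be the closure of $\exp\alga$ in $T$. The group $\hat G=G\times\alga$ acts on $\hat V=V\times(\alga\otimes\H)$, where $\alga$ acts on $V$ through $T$ and translates the real part of $\alga\otimes\H$. Write $y$ for the imaginary part of $\alga\otimes\H$. The moment map is $\hat\mu=(\mu(q),\mu_\alga(q)-y)$, and the {\bf Taub-NUT deformation} of $M$ is
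\[
\Ma=Z/\hat G,\qquad Z=\hat\mu^{-1}(\zeta,0).
\]
It is a complete hyperk\"ahler orbifold, $T$-equivariantly diffeomorphic to $M$, and it equals $M$ when $\alga=0$.

Let $F=M^A$. Along $F$, the function $y$ is locally constant and the $\alga$-orbits in $V$ are tangent to the $G$-orbits. Hence $M$ and $\Ma$ induce the same hyperk\"ahler structure on $F$. Fix $b\in\alga$ with $\exp(\R b)$ dense in $A$, and let $X_b$ be the corresponding Killing field on $\Ma$. Its zero set is $F$, and it is induced by a constant vector field on $\hat V$. The following is proved in the Appendix.

\begin{proposition}\label{prop:uniform}
\begin{enumerate}
\item $\Ma$ has bounded geometry. That is, each point is the image of the center of a ball of fixed radius under an \'etale map, where the number of points in a fiber and the distortion and derivatives of the pulled-back metric are uniformly bounded. The field $X_b$, its covariant derivatives, and the curvature of the metric connection on $Z\to\Ma$ are bounded.
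\item $F$ has finitely many components and a tubular neighborhood of constant radius. Outside any such neighborhood, $|X_b|$ is bounded away from zero.
\item Levels joined by a path of generic levels give bi-Lipschitz diffeomorphic quotients $\Ma$.
\end{enumerate}
\end{proposition}

\subsection{Hypertoric varieties}\label{sec:hypertoric}

Here $T=T^n$ acts in the standard way, and $G$ is a compact abelian group mapping to $T^n$ with finite kernel. Let $a_i\in\algt^d=\R^n/\algg$ be the images of the standard basis vectors, and let $U$ be the image of $\alga$ in $\algt^d$. A subset $B\subseteq\{1,\dots,n\}$ is a {\bf basis} if $\{a_i\}_{i\in B}$ is a basis of $\algt^d$. We recall some facts from \cite{BD,HSt}.

The generic levels are the regular values. They form the complement of finitely many subspaces of codimension at least $3$, and they include real levels $(\zeta_1,0,0)$. A real generic level gives a simple arrangement $\mathcal H=\{H_i\}$ in $(\algt^d)^*$; an index with $a_i=0$ contributes no hyperplane. Each bounded region $P$ of $\mathcal H$ gives a compact toric Lagrangian subvariety $Y_P\subseteq M$. The number $\beta(\mathcal H)$ of bounded regions equals $\dim H^{2d}(M)$. It also equals the dimension of the top reduced homology of the simplicial complex whose facets are the bases. When $d=0$ we have $\beta=1$.

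Let $x:M\to(\algt^d)^*\otimes\R^3$ be the moment map of the residual torus. The moment map $x_i\in\R^3$ of the $i$-th factor of $\H^n$ satisfies $|x_i|=|q_i|^2/2$, and equals $\langle x,a_i\rangle$ plus a constant. For each basis $B$ there is one fixed point $v_B$, given by $q_i=0$ for $i\in B$. The metric of $M$ has Gibbons-Hawking form with matrix $\Phi=\sum_i a_i\otimes a_i/(2|x_i|)$. Hence its volume form pushes forward to a constant multiple of
\begin{equation}\label{eq:vol}
\det\Phi\,dx=\sum_B\det(a_B)^2\prod_{i\in B}(2|x_i|)^{-1}\,dx.
\end{equation}
The deformation $\Ma$ adds to $\Phi$ a constant positive semidefinite matrix with image $U$.

\subsection{$L^2$ forms}

We use the following standard consequences of completeness, whose proofs by cutoff functions apply equally to orbifolds; see \cite[Ch.~VIII]{De}. Dirac operators are essentially self-adjoint. Stokes' theorem holds for $L^1$ forms with $L^1$ differential. The space $\Harm$ is the reduced $L^2$ de Rham cohomology, and hence is a bi-Lipschitz invariant. In the K\"ahler case it is also the reduced $L^2$ Dolbeault cohomology.

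For a Killing field $X$ coming from $\algt$, set
\[
d_X=d-\ii\,\iota_X,\qquad D_X=d_X+d_X^*,\qquad D=D_0.
\]
On $X$-invariant forms we have $d_X^2=0$. So an invariant $L^2$ solution of $D_X\psi=0$ satisfies $d_X\psi=d_X^*\psi=0$. The second equation says that $d_X(*\bar\psi)=0$. Therefore
\begin{equation}\label{eq:norm}
\|\psi\|^2=\int\psi\wedge*\bar\psi
\end{equation}
is the integral of a $d_X$-closed form. Away from the zeros of $X$, the form $\Xi_X=X^\flat\wedge(d_XX^\flat)^{-1}$ satisfies $d_X\Xi_X=1$. We will use the Atiyah-Bott-Berline-Vergne localization formula, in its orbifold form \cite{Me}, only for compactly supported forms.

\section{Weighted estimates}\label{sec:estimates}

All the estimates of this section come from the $\hat G$-invariant function
\[
f=1+\tfrac12|q|^2+\tfrac23|y|^2
\]
on $\hat V$. It descends to a proper function on $\Ma$. Put $r=\sqrt f$, and let $\chi_R=\chi(r/R)$, where $\chi$ is a smooth function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

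Killing fields from $\algt$ satisfy $|X|\le Cr$. As in \cite{Hi}, it follows that $T$ acts trivially on $\Harm(\Ma)$. Indeed, if $\alpha$ is harmonic and $t\in T$, then $t^*\alpha-\alpha=d\gamma$ with $\gamma/r\in L^2$, and this is the $L^2$ limit of $d(\chi_R\gamma)$.

For a function $\varphi$, define the {\bf quaternionic Hessian}
\[
h_\varphi=\tfrac14(1+I_1^*+I_2^*+I_3^*)\Hess\varphi .
\]

\begin{lemma}\label{lem:potential}
On $\Ma$, with metric $g$, we have $h_f=g$ and $|df|^2\le\frac83f$. In particular $|dr|^2\le\frac23$ and $|\db r|^2\le\frac13$.
\end{lemma}

\begin{proof}
Both statements hold on $\hat V$ by inspection, and the inequality descends. For a horizontal vector $v$, the Hessians upstairs and downstairs differ by $df(\mathrm{II}(v,v))$. Here the second fundamental form of $Z$ is determined by $d\hat\mu(\mathrm{II}(v,v))=-\Hess\hat\mu(v,v)$. Multiplying $v$ by a unit quaternion rotates $\Hess\hat\mu(v,v)$ in the factor $\R^3$, and the rotations given by $1,I_1,I_2,I_3$ sum to zero. Since the horizontal space is quaternionic, the correction does not contribute to $h_f$.
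\end{proof}

Call a Hermitian bundle $E$ with unitary connection {\bf hyperholomorphic} if its curvature $2$-form is invariant under $I_1,I_2,I_3$. Such a bundle is holomorphic. All tensor bundles are examples. Write $\|u\|_m=\|r^{-m}u\|$, and let $\db^*_m$ be the adjoint of $\db$ for this norm.

\begin{lemma}\label{lem:bochner}
Let $E$ be hyperholomorphic, and let $u$ be a compactly supported $E$-valued $(0,d+k)$-form. If $mk>0$, then
\begin{equation}\label{eq:bochner}
\|\db u\|_m^2+\|\db_m^*u\|_m^2\ \ge\ 2|m|\bigl(|k|-\tfrac23\bigr)\|u/r\|_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Twist $E$ by the trivial line bundle with metric $e^{-\varphi}$, where $\varphi=m\log f$. Let $\nabla$ be the resulting connection on $\Lambda^{0,*}\otimes E$, with curvature $\mathcal R$. Take a unitary frame $e_1,\dots,e_{2d}$ of $T^{1,0}$. Let $\varepsilon_a$ be exterior multiplication by the covector dual to $\bar e_a$. Then $\db=\sum\varepsilon_a\nabla_{\bar e_a}$, and the Clifford relations give
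\[
\db\db^*_m+\db^*_m\db=\tfrac12\nabla^*\nabla+\sum_{a,c}\bigl(\varepsilon_a\varepsilon_c^*-\tfrac12\delta_{ac}\bigr)\mathcal R(e_c,\bar e_a).
\]
The Laplacian of the operator $\sum\varepsilon_a\nabla_{I_2\bar e_a}$ is given by the same formula, with $\mathcal R(I_2e_c,I_2\bar e_a)$ in place of $\mathcal R(e_c,\bar e_a)$. That Laplacian is nonnegative. Subtracting it cancels the curvature of $\Lambda^{0,*}\otimes E$. The line bundle has curvature $\partial\db\varphi$, and $I_2$ exchanges $T^{1,0}$ and $T^{0,1}$. So what remains is
\begin{equation}\label{eq:remainder}
2\sum_{a,c}\bigl(\varepsilon_a\varepsilon_c^*-\tfrac12\delta_{ac}\bigr)h_\varphi(e_c,\bar e_a).
\end{equation}
By Lemma~\ref{lem:potential},
\[
h_\varphi=\frac mf\Bigl(g-\frac{|df|^2}{4f}\,g'\Bigr),
\]
where $g'$ is the restriction of $g$ to the quaternionic line through $\nabla f$. On forms having degree $j\in\{0,1,2\}$ along that line, \eqref{eq:remainder} is multiplication by $\frac{2m}f\bigl(k-\frac{|df|^2}{4f}(j-1)\bigr)$. This is at least $\frac{2|m|}f(|k|-\frac23)$.
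\end{proof}

We draw two consequences. The first is a Hardy inequality whose constant does not depend on the bundle.

\begin{proposition}\label{prop:hardy}
Let $E$ be hyperholomorphic, and let $v$ be a compactly supported $E$-valued $(0,d+k)$-form with $k\ne0$. Then
\[
\|v/r\|^2\le12\bigl(\|\db v\|^2+\|\db^*v\|^2\bigr).
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:bochner} to $u=r^mv$, where $m=\pm\frac12$ has the sign of $k$. The right side is at least $\frac13\|v/r\|^2$. The pair $(r^{-m}\db u,\,r^{-m}\db_m^*u)$ differs from $(\db v,\db^*v)$ by a pair of pointwise norm $|m||\db r||v|/r$, which is at most $|v|/(2\sqrt3\,r)$. Now use the triangle inequality and $\frac1{\sqrt3}-\frac1{2\sqrt3}=\frac1{\sqrt{12}}$.
\end{proof}

The second consequence solves the $\db$-equation with decay.

\begin{proposition}\label{prop:solve}
Let $k\ge1$, and let $\phi$ be a $\db$-closed $(p,d+k)$-form with $r^k\phi\in L^2$. Then $\phi=\db\gamma$ for some $\gamma$ with $r^{k-1}\gamma\in L^2$.
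\end{proposition}

\begin{proof}
Take $E=\Lambda^{p,0}$ and $m=\frac32k-1$, so that the constant in \eqref{eq:bochner} is $\frac43m^2$. By H\"ormander's argument \cite[Ch.~VIII]{De}, every closed form $\phi'$ of this type with $\|r\phi'\|_m<\infty$ is exact. Moreover, its primitive orthogonal to $\ker\db$ has norm at most $\frac{\sqrt3}{2m}\|r\phi'\|_m$.

Put $\sigma=m+k-1$ and $w=\min(r,N)^\sigma$, a function bounded above and below. Let $\gamma_N$ be the primitive of $\phi$ minimizing $\|w^{1/2}\gamma_N\|_m$. Then $w\gamma_N$ is orthogonal to $\ker\db$ for $\|\cdot\|_m$. Taking $\phi'=\db(w\gamma_N)$ gives
\[
\|w\gamma_N\|_m\le\frac{\sqrt3}{2m}\|rw\phi\|_m+\frac{\sigma}{2m}\|w\gamma_N\|_m .
\]
Since $\sigma<2m$ and $\|rw\phi\|_m\le\|r^k\phi\|$, the left side is bounded independently of $N$. A weak limit as $N\to\infty$ is the required $\gamma$.
\end{proof}

We now return to $D_X$. The spinor bundle of $\Ma$ is $\mathbb S=\Lambda^{0,*}$. As a Clifford module with connection, the bundle of all forms is $\mathbb S\otimes\mathbb S^*$. We have
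\[
D_X=d+d^*+\ii(X^\flat\wedge{}-\iota_X).
\]
So $D_X$ is the Dirac operator twisted by $E=\mathbb S^*\otimes L$, where $L$ is the trivial line bundle with connection $d+\ii X^\flat$. Since $\nabla X$ commutes with $I_1,I_2,I_3$, the bundle $E$ is hyperholomorphic. Thus $D_X=\sqrt2(\db+\db^*)$ on $\Lambda^{0,*}\otimes E$.

Let $\Omega^+$ and $\Omega^-$ be the sums of the $\Lambda^{0,d+k}\otimes E$ with $k$ even and odd, respectively. This splitting does not depend on $X$, and $D_X$ exchanges the two parts. By Proposition~\ref{prop:hardy},
\begin{equation}\label{eq:hardyD}
\|u/r\|\le\sqrt6\,\|D_Xu\|\qquad\text{for all compactly supported }u\in\Omega^- .
\end{equation}
Let $P_X$ be the orthogonal projection onto the $L^2$ kernel of $D_X$. It commutes with $T$.

\begin{corollary}\label{cor:harm}
\begin{enumerate}
\item $\Harm(\Ma)$ consists of forms of type $(d,d)$.
\item There is a universal constant $C$ such that, for $\alpha\in\Harm(\Ma)$ and $R\ge1$,
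\[
\|\alpha-P_X\alpha\|\le C\bigl(\|\alpha\|_{L^2(r\ge R)}+\bigl\|r|X|\chi_R\alpha\bigr\|\bigr).
\]
\item Let $\kappa=\frac15$. The forms with $r^\kappa\alpha\in L^2$ are dense in $\Harm(\Ma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The $(p,q)$-components of a harmonic form are harmonic. Proposition~\ref{prop:hardy} with $E=\Lambda^{p,0}$ forces $q=d$, and conjugation forces $p=d$.

(2) By \eqref{eq:hardyD} we have $\alpha\in\Omega^+$. So $(1-P_X)\chi_R\alpha$ lies in the closure of the forms $D_Xu$ with $u\in\Omega^-$ compactly supported. For these,
\[
|\langle\chi_R\alpha,D_Xu\rangle|\le\sqrt6\,\|rD_X(\chi_R\alpha)\|\,\|D_Xu\| .
\]
Finally, $|D_X(\chi_R\alpha)|\le(|d\chi_R|+\chi_R|X|)|\alpha|$, and $r|d\chi_R|$ is bounded and supported in $r\ge R$.

(3) Let $w=(1+r/R)^\kappa$, so that $|d\log w|\le\kappa/r$. Applying \eqref{eq:hardyD} to $u/w$ gives $\|u/(rw)\|\le2\sqrt6\,\|w^{-1}Du\|$. By the Hahn-Banach theorem, there is $v\in\Omega^+$ with $Dv=D(\chi_R\alpha)$ and
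\[
\|wv\|\le2\sqrt6\,\|rwD(\chi_R\alpha)\|\le C\|\alpha\|_{L^2(r\ge R)}.
\]
Then $\chi_R\alpha-v$ is harmonic, has the required decay, and tends to $\alpha$ as $R\to\infty$.
\end{proof}

\section{Localization to the fixed locus}\label{sec:loc}

In this section we prove Theorem~\ref{thm:loc}. We treat the two inequalities separately. Both use the fact that $X_b$ is bounded.

\subsection{The upper bound}

\begin{lemma}\label{lem:restrict}
Let $X=\epsilon X_b$ with $\epsilon>0$. Restriction to $F$, followed by harmonic projection, embeds the $A$-invariant $L^2$ kernel of $D_X$ in $\Harm(F)$.
\end{lemma}

\begin{proof}
Let $\psi$ lie in this kernel. Let $\psi^\#(x)$ be the supremum of $|\psi|$ on the ball of a small fixed radius $r_1$ about $x$. Elliptic estimates and Proposition~\ref{prop:uniform}(1) give $\psi^\#\in L^2$. Hence $\psi|_F\in L^2(F)$. This form is closed, because $X$ vanishes on $F$. The same holds for $*\bar\psi$.

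Let $\pi$ be the projection onto $F$ of its tubular neighborhood of radius $r_1$. Choose a function $\varrho$ of the distance to $F$, supported in this neighborhood and equal to $1$ near $F$. By Proposition~\ref{prop:uniform}, the form $(1-\varrho)\Xi_X$ is bounded. So is the $d_X$-closed form
\[
\Theta=1-d_X\bigl((1-\varrho)\Xi_X\bigr)=\varrho+d\varrho\wedge\Xi_X .
\]
Put $\omega=\psi\wedge*\bar\psi$. The radial homotopy operator $K$ of the tubular neighborhood commutes with $A$, so $\omega=\pi^*(\omega|_F)+d_XK\omega$ there. Also $|K\omega|\le C(\psi^\#)^2$ is integrable. By \eqref{eq:norm} and two applications of Stokes' theorem,
\[
\|\psi\|^2=\int_{\Ma}\omega\wedge\Theta=\int_F\psi|_F\wedge(*\bar\psi)|_F\wedge\pi_*\Theta .
\]
The form $(*\bar\psi)|_F\wedge\pi_*\Theta$ is closed and square-integrable. If the harmonic projection of $\psi|_F$ vanishes, then $\psi|_F$ is an $L^2$ limit of differentials of compactly supported forms. The last integral is then zero, so $\psi=0$.
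\end{proof}

Now let $W$ be a finite-dimensional subspace of $\Harm(\Ma)$. In Corollary~\ref{cor:harm}(2), first take $R$ large and then take $X=\epsilon X_b$ with $\epsilon$ small. This makes $P_X$ injective on $W$. Its image consists of invariant forms, so Lemma~\ref{lem:restrict} gives $\dim W\le\dim\Harm(F)$. This proves the upper bound.

\subsection{The lower bound}

Let $X=X_b$ and $\db_X=\db-\ii\,\iota_{X^{1,0}}$. Since $X^{1,0}$ is holomorphic, $\db_X^2=0$. Call a form {\bf balanced} if it is a sum of forms of types $(l,l)$. We first attach a balanced form to each compact cycle in $F$, and then lower its degree to $2d$.

\begin{lemma}\label{lem:cycles}
To each compact complex subvariety $Y$ of half the dimension of a component $C$ of $F$, one can attach a smooth, compactly supported, balanced, $\db_X$-closed form $\phi_Y$ with the following property. If $Y,Y'\subseteq C$, then
\[
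\int\phi_Y\wedge\phi_{Y'}=e_C\,(Y\cdot Y'),
\]
where $e_C\neq0$ depends only on $C$. For different components the integral is zero.
\end{lemma}

\begin{proof}
We work with compactly supported $A$-invariant forms on pairwise disjoint invariant neighborhoods of the components. Adjoin a variable $u$ of bidegree $(1,1)$. The Cartan differential $d-\ii u\iota_X$ is then the differential of a double complex, whose $(0,1)$-part is $\db-\ii u\iota_{X^{1,0}}$. The inclusion of forms into currents is a quasi-isomorphism for $\db$. Filtering by powers of $u$, it is also one for this $(0,1)$-part. Hence it is a quasi-isomorphism on the subcomplex where the first degree is at least a given integer.

Let $m$ be the complex codimension of $Y$ in $\Ma$. The current $[Y]$ is closed in the Cartan complex and has bidegree $(m,m)$. It is therefore cohomologous to a smooth form $\tilde\phi_Y$ whose components have bidegrees $(p,2m-p)$ with $p\ge m$. Let $\phi_Y$ be its $(m,m)$-component, with $u$ set equal to $1$. This form is balanced and $\db_X$-closed.

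The integral of $\tilde\phi_Y\wedge\tilde\phi_{Y'}$ involves only bidegree $(2m,2m)$, and hence only the $(m,m)$-components. By the self-intersection formula, it equals $Y\cdot Y'$ times the product of the weights of $X$ normal to $C$, up to a nonzero constant. These weights are nonzero.
\end{proof}

Suppose that $\phi$ is balanced and $\db_X$-closed, with top component $\phi'$ of type $(d+k,d+k)$, and that $r^k\phi\in L^2$. Then $\db\phi'=0$. If $k\ge1$, Proposition~\ref{prop:solve} gives $\phi'=\db\gamma$, with $\gamma$ of type $(d+k,d+k-1)$ and $r^{k-1}\gamma\in L^2$. Because $X$ is bounded, $\phi-\db_X\gamma$ satisfies the same hypotheses with $k-1$ in place of $k$. Since $\gamma$ and $\db_X\gamma$ lie in $L^2$, this change does not affect $\int\phi\wedge\phi''$ for any $\db_X$-closed $L^2$ form $\phi''$.

Starting from $\phi_Y$ and repeating, we reach a balanced $\db_X$-closed $L^2$ form with no component above type $(d,d)$. Its $(d,d)$-component is $\db$-closed, and only this component contributes to the integral of a product of two such forms. Let $\alpha_Y\in\Harm(\Ma)$ be the harmonic projection of this component. Then
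\[
\int\alpha_Y\wedge\alpha_{Y'}=\int\phi_Y\wedge\phi_{Y'} .
\]
By Lemma~\ref{lem:cycles}, the $\alpha_Y$ span a space of dimension at least $\sum_C\nu(C)$. This completes the proof of Theorem~\ref{thm:loc}.\qed

\section{The combinatorial description of $\Harm(\Ma)$}\label{sec:comb}

From now on $M$ is hypertoric, and $\mathcal H$ is the simple arrangement of some real generic level. Let $\mathcal S(U)$ be the collection of subsets $S\subseteq\{1,\dots,n\}$ that are minimal with the property
\[
U\subseteq\operatorname{span}\{a_i\}_{i\in S}.
\]
For such $S$ the vectors $\{a_i\}_{i\in S}$ are independent. Let $\mathcal H_S$ be the arrangement induced on $\bigcap_{i\in S}H_i$.

\begin{theorem}\label{thm:comb}
For every regular level and every Taub-NUT deformation along $U$,
\[
\dim\Harm(\Ma)=\sum_{S\in\mathcal S(U)}\beta(\mathcal H_S).
\]
For $U=0$, the natural map $\Harm(M)\to H^{2d}(M)$ is an isomorphism.
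\end{theorem}

There are three steps in the proof. We identify the components $C$ of $M^A$, we compute $\nu(C)$, and we bound $\dim\Harm(C)$. The first step follows the description of twisted sectors in \cite{GH}.

\begin{lemma}\label{lem:components}
The components of $M^A$ are the subvarieties $C_S=\{q_i=0\text{ for }i\in S\}$, for $S\in\mathcal S(U)$. Each $C_S$ is a hypertoric variety with its quotient metric, and its arrangement is $\mathcal H_S$.
\end{lemma}

\begin{proof}
At a point of $M$, the vectors $a_i$ with $q_i=0$ are independent, and they span the Lie algebra of the stabilizer in the residual torus. So the point is fixed by $A$ exactly when this index set contains a member of $\mathcal S(U)$, and that member is unique. The subvariety $C_S$ is the hyperk\"ahler quotient by $G$ of the coordinate subspace $\H^{S^c}$.
\end{proof}

The second step is a result of Hausel and Swartz \cite{HSw}. We include a proof which covers orbifolds.

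\begin{lemma}\label{lem:definite}
At a real level, the intersection form is definite on the classes $[Y_P]$. In particular $\nu(M)=\beta(\mathcal H)$.
\end{lemma}

\begin{proof}
At a fixed point $v$ the tangent weights have the form $\pm w_1,\dots,\pm w_d$. The equivariant class of $Y_P$ restricts to $s_{P,v}\,w_1\cdots w_d$, where $s_{P,v}=\pm1$ if $v$ is a vertex of $P$, and $s_{P,v}=0$ otherwise. If $m_v$ is the order of the orbifold group at $v$, localization gives
\[
Y_P\cdot Y_{P'}=(-1)^d\sum_v s_{P,v}s_{P',v}/m_v .
\]
A generic linear function attains its minimum at different vertices on different bounded regions. So the vectors $(s_{P,v})_v$ are linearly independent.
\end{proof}

The third step concerns the undeformed metric.

\begin{proposition}\label{prop:ale}
For the quotient metric, $\dim\Harm(M)\le\beta(\mathcal H)$.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. By Corollary~\ref{cor:harm}(3), it suffices to bound the dimension of the space of harmonic $\alpha$ with $r^\kappa\alpha\in L^2$. We will attach to $\alpha$ a period for each basis, show that the periods form a simplicial cycle, and show that they determine $\alpha$. Throughout, $R\ge2$.

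\smallskip
\emph{The periods.} Let $\theta_i$ be the standard connection form of the Hopf fibration on the $i$-th factor $\H\setminus0$. It satisfies $|\theta_i|=|q_i|^{-1}$ and $|d\theta_i|\le C|q_i|^{-2}$. Let $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ be the $\algg$-valued metric connection form on $Z\to M$. Let $\rho_i$ be a function of $|q_i|$, equal to $1$ near $0$ and to $0$ for $|q_i|\ge1$. Put
\[
\omega_i=(1-\rho_i)\theta_i+\rho_i\vartheta_i,\qquad\tau_i=d\omega_i .
\]
Since $\omega_i(\eta)=\eta_i$ for $\eta\in\algg$, the form $\tau_i$ descends to $M$. By Proposition~\ref{prop:uniform}(1), on horizontal vectors we have
\[
|\omega_i|\le C(1+|x_i|)^{-1/2},\qquad|\tau_i|\le C(1+|x_i|)^{-1}.
\]
We claim that for every basis $B$,
\begin{equation}\label{eq:log}
\int_{r\le R}\ \prod_{i\in B}(1+|x_i|)^{-2}\,d\mathrm{vol}\le C\log^dR .
\end{equation}
Indeed, for any basis $B'$ the $x_i$ with $i\in B'$ are affine coordinates for $x$. Integrating over unit cubes, we may therefore replace $|x_i|^{-1}$ by $(1+|x_i|)^{-1}$ in \eqref{eq:vol}. H\"older's inequality with exponents $\frac32$ and $3$ then reduces \eqref{eq:log} to the bound
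\[
\int_{|x|\le CR^2}\prod_{i\in B'}(1+|x_i|)^{-3}dx\le C\log^dR .
\]
Write $\tau_S=\bigwedge_{i\in S}\tau_i$. Summing \eqref{eq:log} over dyadic shells gives
\begin{equation}\label{eq:tail}
\int_{r\ge R}|\alpha||\tau_B|=O(R^{-\kappa}\log^{d/2}R).
\end{equation}
So the {\bf period} $c_B=\int\alpha\wedge\tau_B$ is defined.

\smallskip
\emph{The periods form a cycle.} Let $S$ be an independent set of size $d-1$, and put $\xi_i=\det(a_S,a_i)$. This is nonzero exactly when $S\cup i$ is a basis. The form $\omega=\sum\xi_i\omega_i$ descends to $M$, and
\[
|\omega\wedge\tau_S|\le Cr\sum_{\xi_i\ne0}\ \prod_{j\in S\cup i}(1+|x_j|)^{-1}.
\]
By \eqref{eq:log}, the integral of $d\chi_R\wedge\alpha\wedge\omega\wedge\tau_S$ tends to $0$. So Stokes' theorem gives
\[
\sum_{\xi_i\neq0}\xi_i\,c_{S\cup i}=0 .
\]
These equations say that $\sum_Bc_B\det(a_B)[B]$ is a top-dimensional reduced cycle of the complex whose facets are the bases. Such cycles form a space of dimension $\beta(\mathcal H)$.

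\smallskip
\emph{The periods determine $\alpha$.} Suppose that all $c_B$ vanish. Choose $z\in\R^n$ whose image in $\algt^d$ lies in no proper subspace spanned by some of the $a_i$. Let $X$ be its Killing field, whose zeros are the points $v_B$. Put $p=z-\vartheta(z)$.

At each point, $p$ minimizes $\sum|q_i|^2p_i^2$ on $z+\algg$, and the minimum is $|X|^2$. By Cramer's rule and the Cauchy-Binet formula, $p$ is a convex combination of the finitely many elements of $z+\algg$ that are supported on a basis. So $p$ is bounded. On horizontal vectors $dX^\flat=\sum p_i\,d(|q_i|^2\theta_i)$, so $dX^\flat$ is bounded too. By the choice of $z$, there is $\delta>0$ such that $\{i:|p_i|\ge\delta\}$ always contains a basis. Hence $|X|\ge c\,r$ outside a compact set, for some $c>0$.

Let $R$ be large, $\epsilon=R^{-2}$, and $\psi=P_{\epsilon X}\alpha$. By Corollary~\ref{cor:harm}(2),
\begin{equation}\label{eq:close}
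\|\psi-\alpha\|=O(R^{-\kappa}).
\end{equation}
On $r\ge R$ we have $\epsilon|X|^2\ge c^2$, so $|\Xi_{\epsilon X}|\le CR$ there. Thus
\[
\Theta=\chi_R+d\chi_R\wedge\Xi_{\epsilon X}
\]
is $d_{\epsilon X}$-closed, compactly supported, and bounded uniformly in $R$.

Since $\iota_X\tau_i=d(\rho_ip_i)$, the form $\tau_i+\ii\epsilon\rho_ip_i$ is $d_{\epsilon X}$-closed. It obeys the same bound as $\tau_i$. Define
\[
\phi_B=\Theta\wedge\bigwedge_{i\in B}(\tau_i+\ii\epsilon\rho_ip_i).
\]
By \eqref{eq:log}, $\|\phi_B\|=O(\log^{d/2}R)$. On $r\le R$, its component of degree $2d$ is $\tau_B$. So $c_B=0$, \eqref{eq:tail}, and \eqref{eq:close} give
\begin{equation}\label{eq:pairings}
\int\psi\wedge\phi_B=O(R^{-\kappa}\log^{d/2}R),\qquad\int*\bar\psi\wedge\phi_B=O(\log^{d/2}R).
\end{equation}

We now localize. For a compactly supported $d_{\epsilon X}$-closed form $\omega$,
\[
\int\omega=\epsilon^{-2d}\sum_Bk_B\,\omega(v_B).
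\]
Here $\omega(v_B)$ is the value of the component of degree $0$, and the $k_B$ are nonzero constants independent of $\epsilon$. At $v_{B'}$, the function $\rho_ip_i$ is nonzero exactly when $i\in B'$. Hence $\phi_B(v_{B'})$ vanishes for $B'\ne B$, while $\phi_B(v_B)$ is $\epsilon^d$ times a nonzero constant. So \eqref{eq:pairings} becomes
\[
\epsilon^{-d}\psi(v_B)=O(R^{-\kappa}\log^{d/2}R),\qquad\epsilon^{-d}(*\bar\psi)(v_B)=O(\log^{d/2}R).
\]
Finally, $1-\Theta$ is $d_{\epsilon X}$ of a bounded form. By \eqref{eq:norm}, Stokes' theorem, and localization,
\[
\|\psi\|^2=\int\psi\wedge*\bar\psi\wedge\Theta=O(R^{-\kappa}\log^dR).
\]
Letting $R\to\infty$ in \eqref{eq:close}, we obtain $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:comb} and~\ref{thm:intro}]
The regular levels form a connected set, so by Proposition~\ref{prop:uniform}(3) we may assume that the level is real. Apply Lemma~\ref{lem:definite} and Proposition~\ref{prop:ale} to each component $C_S$ of Lemma~\ref{lem:components}. This gives
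\[
\dim\Harm(C_S)\le\beta(\mathcal H_S)=\nu(C_S).
\]
Theorem~\ref{thm:loc} now yields the formula, and $\beta(\mathcal H_S)$ is the middle Betti number of $C_S$. The degree is given by Corollary~\ref{cor:harm}(1).

For $U=0$, the map $H^{2d}_c(M)\to H^{2d}(M)$ is an isomorphism by Lemma~\ref{lem:definite}. It factors through $\Harm(M)$ \cite{SS}, which has the same dimension.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dimension four}
Let $d=1$, with $n$ nonzero vectors $a_i$, so that $\mathcal H$ consists of $n$ points on a line. For $U=0$ we have $\mathcal S(U)=\{\emptyset\}$, and there are $n-1$ harmonic forms. For $U=\algt^1$ the members of $\mathcal S(U)$ are the singletons, and there are $n$. These are the known answers for the ALE and ALF Gibbons-Hawking metrics \cite{HHM}.

\subsection{Two orbifolds of dimension eight}
Let $d=2$, and suppose that the $a_i$ are pairwise independent. If $U=\R a_i$, then $M^A$ consists of the subvariety over $H_i$, which contributes $n-2$, and the $\binom{n-1}2$ fixed points not on it. If $U\neq0$ is not of this form, all $\binom n2$ fixed points are isolated in $M^A$. For the two orbifolds worked out in \cite{GH}, we obtain the following values of $\dim\Harm(\Ma)$.
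\[
\begin{array}{c|c|c|c}
\text{normal vectors}&U=0&U=\R a_i&\text{other }U\\ \hline
(1,0),\ (0,1),\ (-2,-1)&1&2&3\\ \hline
(1,0),\ (0,1),\ (-1,-1),\ (-1,1)&3&5&6
\end{array}
\]

\subsection{Distinct monopoles}
Let $M=\H^d$, so that the $a_i$ form a basis. Then $\mathcal S(U)$ has a single member $S$, and $\mathcal H_S$ has a bounded region only when it lives on a point. Hence $\Harm(\Ma)$ is one-dimensional if $U$ lies in no coordinate hyperplane, and is zero otherwise.

For $U=\algt^d$, these metrics include the Lee-Weinberg-Yi metrics on the relative moduli spaces of distinct fundamental monopoles \cite{LWY1}. S-duality predicts exactly one harmonic form there, and Gibbons \cite{Gi} proposed an explicit candidate. When some of the monopoles become massless, the rank of $U$ drops \cite{LWY2}. The extreme case is the Taubian-Calabi metric, for which $U$ is spanned by $a_1+\dots+a_d$. We conclude that this metric also carries exactly one $L^2$ harmonic form, up to scale, in every dimension.

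\subsection{A nonabelian quotient}
The Hilbert scheme of $N$ points in $\C^2$ is a hyperk\"ahler quotient of flat space by $U(N)$ at a generic level. The circle acting on $\C^2$ with weights $(1,-1)$ fixes only the monomial ideals. By Theorem~\ref{thm:loc}, after a Taub-NUT deformation along this circle, $\dim\Harm$ is the number of partitions of $N$.

\section{Appendix: Uniform geometry of the level set}\label{sec:appendix}

Here we prove Proposition~\ref{prop:uniform}. Part (2) rests on a uniform version of the transversality between fixed subspaces and level sets proved in \cite[Section 4]{GH}. We identify $\algg$ with $\algg^*$ by an invariant inner product. For $\eta\in\algg\oplus\algt$, let $V^\eta$ be its kernel in $V$, and let $\algg_\eta$ be its centralizer in $\algg$.

\begin{lemma}\label{lem:limit}
Suppose that $\mu(q_k)\to\zeta$, that $\eta_k\in\algg\oplus\algt$ is bounded, and that $\eta_kq_k\to0$. After applying elements of $G$ and passing to a subsequence, we have $\eta_k\to\eta$, and the orthogonal projections $q_k'$ of $q_k$ to $V^\eta$ satisfy
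\[
q_k-q_k'\to0,\qquad\mu(q_k')\to\zeta,\qquad\mu_\alga(q_k)-\mu_\alga(q_k')\to0 .
\]
\end{lemma}

\begin{proof}
Conjugate all the $\eta_k$ into one maximal abelian subalgebra, and pass to a convergent subsequence. On each weight space where $\eta$ is nonzero, the component of $q_k$ tends to $0$. This gives the first limit.

The algebras $\algg_\eta$ and $\alga$ preserve $V^\eta$ and its complement. Their moment maps are therefore sums of contributions from $q_k'$ and from $q_k-q_k'$. Since $\mu(q_k')$ and $\zeta$ both lie in $\algg_\eta\otimes\R^3$, the other two limits follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We first show that there is $c>0$ with
\begin{equation}\label{eq:gram}
|\xi\cdot z|\ge c|\xi|\qquad\text{for all }z\in Z,\ \xi\in\hat\algg .
\end{equation}
Otherwise there are unit vectors $\xi_k$ and points $z_k\in Z$ with $\xi_k\cdot z_k\to0$. Since $\alga$ acts by translation on $\alga\otimes\H$, the $\alga$-components of the $\xi_k$ tend to $0$. Lemma~\ref{lem:limit} then gives a nonzero $\eta\in\algg$ and points $q'_k\in V^\eta$ with $\mu(q_k')\to\zeta$. This contradicts genericity. The same argument shows that $c$ can be chosen uniformly on a compact set of generic levels.

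The adjoint of $d\hat\mu_z$ is $(\xi_1,\xi_2,\xi_3)\mapsto\sum_aI_a(\xi_a\cdot z)$. Its three summands are orthogonal because the level is central. So by \eqref{eq:gram}, $d\hat\mu_z$ has a uniformly bounded right inverse. Note also that $\Hess\hat\mu$ is constant.

\smallskip
(1) Fix $z\in Z$. After composition with a uniformly bounded linear map, $\hat\mu$ becomes a quadratic map with bounded Hessian whose differential at $z$ is a coisometry. So in a ball of fixed radius, $Z$ is a graph with uniformly bounded derivatives.

Choose a basis $\xi_j$ of $\hat\algg$ for which the vectors $\xi_j\cdot z$ are orthonormal. By \eqref{eq:gram}, the corresponding affine vector fields have bounded linear parts. Hence the orbit foliation has charts of a fixed size, in which the horizontal projection and the curvature of the connection have uniformly bounded derivatives. A small transversal disc $\Sigma$ through $z$ gives the required \'etale map. The bounds on $X_b$ hold because it is the horizontal projection of a constant vector field.

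It remains to bound the number of points of one orbit in $\Sigma$. The group elements relating such points lie in a fixed compact subset of $\hat G$. For small $\xi$ we have $|\exp(\xi)z'-z'|\ge\frac12|\xi\cdot z'|$. So if two of these elements differ by $\exp\xi$ with $\xi$ small, then the orbit segment joining the two points is short. It stays in the foliation chart, and the two points coincide. The number of points is therefore at most a packing number of the compact set.

\smallskip
(2) The set $F$ is the image of the real algebraic set
\[
\{(q,\xi)\in V\times\algg:\ \mu(q)=\zeta,\ (\xi+b)q=0\},
\]
so it has finitely many components. The weights of $X_b$ normal to $F$ are nonzero and constant on each component. In normal coordinates at a zero, $X_b$ is linear. By (1), its zero set in a chart of fixed size is therefore a single totally geodesic submanifold. This gives the tubular neighborhood, and shows that $|X_b|$ is comparable to the distance to $F$ inside it.

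Now suppose that $|X_b|\to0$ along the images of points $z_k\in Z$. We must show that their distance to $F$ tends to $0$ along a subsequence. There are $\xi_k\in\hat\algg$ such that $\xi_k\cdot z_k$ tends to the constant vector $(0,b)\in\hat V$. By \eqref{eq:gram}, the $\xi_k$ are bounded. Lemma~\ref{lem:limit} gives $\eta\in\algg+b$ and points $z_k'$ of the subspace $V^\eta\times(\alga\otimes\H)$ such that
\[
z_k-z_k'\to0,\qquad\hat\mu(z_k')\to(\zeta,0).
\]
On this subspace, $\hat\mu$ is the moment map of $\algg_\eta\oplus\alga$. The lower bound on the adjoint of its differential persists from $z_k$ to $z_k'$. By the implicit function theorem, the subspace meets $Z$ within distance $o(1)$ of $z_k'$. Every point of this intersection maps to $F$, as required.

\smallskip
(3) Let $\zeta_t$ be a path of generic levels, which we may take to be smooth. Apply the orthogonal right inverse of $d\hat\mu$ to $(\dot\zeta_t,0)$. This gives a $\hat G$-invariant vector field whose flow carries one level set to the next. The right inverse is uniformly bounded and $\Hess\hat\mu$ is constant, so this field and its first derivatives are bounded. Its flow is thus equivariant and bi-Lipschitz, and it descends to the quotients.
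\end{proof}

\end{document}
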